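\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\key}[1]{\mathsf{#1}}
\newcommand{\com}{\key{com}}
\newcommand{\val}{\key{val}}
\newcommand{\emp}{\key{emp}}
\newcommand{\new}{\key{new}}
\newcommand{\free}{\key{free}}
\newcommand{\fix}{\key{fix}}
\newcommand{\nm}{\key{nm}}
\newcommand{\dom}{\key{dom}}
\newcommand{\EQ}{\key{eq}}
\newcommand{\own}{\key{own}}
\newcommand{\tp}{\key{top}}
\newcommand{\st}{\key{st}}
\newcommand{\obs}{\key{obs}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Heap}{\mathit{Heap}}
\newcommand{\normal}{\mathit{normal}}
\newcommand{\err}{\mathit{err}}
\newcommand{\Tab}{\mathit{Tab}}
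\newcommand{\Has}{\mathit{Has}}
\newcommand{\Exp}{\mathit{Exp}}
\newcommand{\blank}{\mbox{-}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\ff}[1]{[\![#1]\!]}
\newcommand{\tri}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\letin}[2]{\key{let}\;#1\;\key{in}\;#2}
\newcommand{\ite}[3]{\key{if}\,(#1)\,\key{then}\,#2\,\key{else}\,#3}
\newcommand{\pub}[1]{\langle #1\rangle}
\newcommand{\qq}[1]{\ulcorner #1\urcorner}

\title{Completeness of Relational Parametricity\\ for Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkedal and Yang showed that a client verified in separation logic cannot distinguish two modules that preserve a relation between their heaps. We prove a converse, for interfaces of every order and with ownership transfer. Their relations do not suffice for this. We use partially ordered families of relations instead, and show that two modules are indistinguishable by verified clients if and only if one such family relates their denotations. The language and its denotational semantics are unchanged, and no auxiliary code is added to the modules. We assume that the cells which a module hands to its client can be found by following pointers.
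\end{abstract}

\section{Introduction}

Separation logic~\cite{Rey02} explains information hiding in terms of ownership. A client $C$ is verified against the interface $\Theta$ of a module by proving
\[
  \Theta\;\Rightarrow\;\tri{P}{C}{Q},
\]
and the frame rules of~\cite{OYR04,BTY06} then add the private invariant of the module to this proof. Heap cells may pass between client and module, and each party may keep pointers into the storage of the other. The programming language does not stop the client from following such a pointer. Only the proof does.

Birkedal and Yang~\cite{BY08} showed that the proof is enough for data abstraction in the sense of Reynolds~\cite{Rey83}. Their abstraction theorem says that if two implementations of $\Theta$ preserve a relation between their private heaps, then no verified client distinguishes them. They proposed it as the basis of a logic for mutable abstract data types. The reach of any such logic depends on the converse:
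\begin{quote}
\emph{If no verified client distinguishes two implementations, must there be a relation that they preserve?}
\end{quote}

\begin{figure}[t]
\hrule
\[
\begin{array}{r@{\;\;}c@{\;\;}l}
\key{depth} &\equiv& \lambda y.\;\key{let}\;i=c.0\;\key{in}\;\bigl(c.0:=i{+}1;\;y;\\
&&\qquad \letin{i'=c.0}{\ite{i'=i{+}1}{c.0:=i}{\free(0)}}\bigr)\\[.5ex]
\key{plain} &\equiv& \lambda y.\;y\\[1ex]
\Theta &\equiv& \forall y.\;\tri{\emp}{y}{\emp}\Rightarrow\tri{\emp}{x\,y}{\emp}
\end{array}
\]
\hrule
\caption{Two Modules with a Callback}\label{fig:depth}
\end{figure}

For the relations of~\cite{BY08} the answer is no. Consider the modules in Figure~\ref{fig:depth}. The first counts its active invocations in a private cell $c$, and faults if the count has changed when its callback returns. A verified client may call the module again from inside the callback, but every nested call restores the count. So the fault never happens, and the two modules are indistinguishable. We will see that in the model of~\cite{BY08}, $\key{depth}$ is related to no module at all. Even a chain of relations through intermediate modules cannot prove the equivalence.

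In this paper we give a relational interpretation of the same logic, over the same denotational semantics, for which the answer is yes. Our main result, Theorem~\ref{thm:main}, says that \emph{two modules are indistinguishable by verified clients if and only if they are related at some world of the interpretation}. It holds at all types, for modules that use recursion, allocate and free cells, and exchange linked structures with their clients. There is one condition on interfaces. The assertions that the \emph{module} establishes must tell the client which cells it receives, one pointer at a time, as the usual list and tree predicates do. The assertions that the client establishes are arbitrary. We show that the condition cannot simply be dropped.

Two changes to the interpretation make the converse true. The first is that a world is a family of relations $R_\xi$ indexed by a partial order. A command that starts in $R_\xi$ must end in the same $R_\xi$. But functions that are related at $\xi$ are related at all larger indices, so a module can move up for the duration of a callback. For $\key{depth}$, the index is the count. This one device captures three facts about a callback: it cannot undo the past, it returns only after its own calls have returned, and it can use only the functions in its lexical scope.

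The second change is that a pair of related heaps carries some bookkeeping. It records which addresses the client has seen, which have been freed, and whether one side is to be treated as divergent. This accounts for secret addresses, and for differences that are masked by later divergence.

The proof passes through a game in which the two parties exchange values and heaps. Every complete play, and every failure of the module, is detected by a client that has a proof in the logic. The plays common to two modules then yield a world at which the modules are related, against arbitrary continuous functions as callbacks.

\subsection{Related Work}

Completeness of relational methods is classical for first-order operations without pointers~\cite{HHS86,Mit91}. Relational models of local variables go back to O'Hearn and Tennent~\cite{OT95}, and the full abstraction theorems of Sieber~\cite{Sie96} and of O'Hearn and Reynolds~\cite{OR00} cover types up to second order. The models of Reddy and Yang~\cite{RY04} and of Benton and Leperchey~\cite{BL05} give sound principles for heap storage.

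For verified clients, Filipovi\'c et al.~\cite{FOTY10} and Gotsman and Yang~\cite{GY13} study first-order operations with ownership transfer. Like the latter, we label calls and returns with the heap that changes hands. Thamsborg et al.~\cite{TBY12} extend the abstraction theorem to abstract predicates, and Banerjee et al.~\cite{BNNN22} and Song et al.~\cite{SCL23} give sound systems for relating modules under specifications. A recent completeness theorem of Zhang et al.~\cite{ZGT26} connects linearizability with logically atomic specifications. We know of no earlier converse to an abstraction theorem for higher-order interfaces with ownership transfer.

For equivalence in \emph{all} contexts of a memory-safe language, complete methods are known. Game and trace models~\cite{AM97,Lai07} are fully abstract, and we take visibility, bracketing and complete plays from them. The logical relations of Pitts and Stark~\cite{PS98} and of Dreyer et al.~\cite{DNB12} obtain completeness by closure under syntactic contexts, an argument that does not produce an invariant for a given equivalence. The closest results are the complete Kripke bisimulations of Jaber and Tabareau~\cite{JT15} and of Jaber and Murawski~\cite{JM21}, which also connect worlds with interaction histories. There a callback is an uninterpreted name. Here it is any element of a domain that preserves the relations, and the context that separates two modules must come with a proof.

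The ingredients of our worlds have precedents. Families of invariants appear in Pottier's generalized frame rule~\cite{Pot09}, and our order resembles the private transitions of~\cite{DNB12}. Partial bijections between addresses are used in~\cite{RY04}. Relating a state to divergence comes from the strict relations of~\cite{OR00}; compare also the inconsistent states of~\cite{DNB12}.

Sections~\ref{sec:prog}--\ref{sec:sem} describe the language, the logic and the semantics. Section~\ref{sec:rel} gives the relational interpretation and its abstraction theorem. Section~\ref{sec:plays} defines plays, and Section~\ref{sec:clients} constructs the verified clients that test for them. Section~\ref{sec:converse} proves the converse. Examples and counterexamples are in Section~\ref{sec:examples}, and Section~\ref{sec:conclusion} concludes.

\section{Programs and Assertions}\label{sec:prog}

The language is that of~\cite{BY08}:
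\[
\begin{array}{r@{\;\;}c@{\;\;}l}
\tau &::=& \com\mid\val\to\tau\mid\tau\to\tau\\
E &::=& i\mid 0\mid 1\mid -1\mid E+E\mid E-E\\
M &::=& x\mid\lambda i.\,M\mid M\,E\mid\lambda x.\,M\mid M\,M\mid\fix\,M\mid\ite{E{=}E}{M}{M}\mid M;M\\
&\mid& \letin{i{=}\new}{M}\mid\free(E)\mid\letin{i{=}E.f}{M}\mid E.f:=E\qquad(f\in\{0,1\}).
\end{array}
\]
Terms are simply typed, and the conditional and the forms after it have type $\com$. \emph{Stack variables} $i$ are immutable and denote values. \emph{Identifiers} $x$ denote terms, which are passed by name. We display the value arguments of a function before its term arguments; their actual order plays no role. We put $\Omega\equiv\fix\,(\lambda x.\,x)$ and $\key{skip}\equiv\letin{i{=}\new}{\free(i)}$.

Let $\Loc$ be a countably infinite set of locations, also called \emph{names}, and let
\[
  \Val=\Loc+\mathbb Z+\{\mathit{default}\},\qquad
  \Heap=\Loc\rightharpoonup_{\key{fin}}\Val\times\Val.
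\]
Arithmetic with a non-integer operand gives $\mathit{default}$. We write $\bullet$ for the union of disjoint heaps, and $\nm(\cdot)$ for the names that occur in an object. Finite permutations $\pi$ of $\Loc$ act by renaming.

Assertions are built from $E=E$, $E\le E$, $E\mapsto E,E$ and $\emp$, using $*$, $\wand$ and classical first-order logic.\footnote{Separating implication is left out of~\cite{BY08} only for brevity.} An assertion $P$ denotes a set $\ff{P}_\rho$ of heaps in the standard way. Further predicates, such as lists and trees, may be added provided that they are \emph{equivariant}: $\ff{P}_{\pi\rho}=\pi\ff{P}_\rho$.

The next definition adapts the notion of a sequentiality index~\cite{KP93}.

\begin{defi}
Fix an assertion $A$ and an environment $\rho$. A \emph{completion} of a heap $g$ is a heap in $\ff{A}_\rho$ that contains $g$. A location $l\notin\dom(g)$ is \emph{forced} by $g$ if it is a value of $\rho$ or is stored in $g$, and it lies in the domain of every completion of $g$. We call $A$ \emph{sequential} if, for all $\rho$, every heap that has a completion either is its own only completion or forces a location.
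\end{defi}

For instance, $\emp$ and $E\mapsto\blank$ are sequential. So is a list or tree with a given root: a proper part of such a structure forces the first missing cell that a traversal meets. The assertion $\exists i.\,i\mapsto\blank$ is not sequential.

\begin{lem}\label{lem:seq}
Let $A$ be sequential.
\begin{enumerate}
\item Every heap has at most one subheap in $\ff{A}_\rho$.
\item Every $g\in\ff{A}_\rho$ can be built from the empty heap by repeatedly adding the cell of $g$ at a forced location. In particular, all names of $g$ are reachable from $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
If $g,g'\in\ff{A}_\rho$ are subheaps of one heap, then both are completions of $g\cap g'$, which therefore forces nothing. Hence $g=g\cap g'=g'$. For (2), a proper subheap of $g$ has $g$ as a completion, so it forces a location of $g$.
\end{proof}

\section{Separation Logic and Interfaces}\label{sec:logic}

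Specifications $\varphi$ are built from triples $\tri{P}{M}{Q}$ and equations $E=E$ and $M=M$, using $\wedge,\vee,\Rightarrow$, quantifiers over both kinds of variables, and invariant extension $\varphi\otimes P$. The logic consists of intuitionistic first-order logic with equality, the $\beta$-equations for terms, and the rules of~\cite{BY08} recalled in Figure~\ref{fig:rules}.

\begin{figure}[t]
\hrule
\[
\begin{array}{r@{\;\;}c@{\;\;}l}
\forall i.\,\tri{P}{M}{Q} &\Rightarrow& \tri{\exists i.P}{M}{\exists i.Q}\qquad(i\notin\key{fv}(M))\\
\tri{P}{M}{Q}\wedge\tri{P'}{M}{Q'} &\Rightarrow& \tri{P\vee P'}{M}{Q\vee Q'}\\
\tri{P\wedge E{=}F}{M}{Q}\wedge\tri{P\wedge E{\ne}F}{N}{Q} &\Rightarrow& \tri{P}{\ite{E{=}F}{M}{N}}{Q}\\
\tri{P}{M}{P'}\wedge\tri{P'}{N}{Q} &\Rightarrow& \tri{P}{M;N}{Q}\\
\forall i.\,\tri{P*i\mapsto0,0}{M}{Q} &\Rightarrow& \tri{P}{\letin{i{=}\new}{M}}{Q}\\
\forall i.\,\tri{P*E\mapsto i,E'}{M}{Q} &\Rightarrow& \tri{\exists i.P*E\mapsto i,E'}{\letin{i{=}E.0}{M}}{Q}
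\end{array}
\]
\[
\tri{E\mapsto\blank}{\free(E)}{\emp}\qquad
\tri{E\mapsto\blank,E'}{E.0:=F}{E\mapsto F,E'}
\]
\[
\varphi\Rightarrow\varphi\otimes A\qquad
\tri{P}{M}{Q}\otimes A\Leftrightarrow\tri{P*A}{M}{Q*A}\qquad
(\varphi\otimes A)\otimes A'\Leftrightarrow\varphi\otimes(A*A')
\]
\[
(\forall x.\,\psi(x)\Rightarrow\psi(M\,x))\Rightarrow\psi(\fix\,M)
\]
{\small Allocation requires $i\notin\key{fv}(P,Q)$ and lookup requires $i\notin\key{fv}(E,Q)$. Field $1$ has symmetric rules. The rule of consequence allows all semantically valid entailments. The operator $-\otimes A$ leaves equations unchanged and distributes over connectives and quantifiers, avoiding capture. In the last rule, $\psi$ is built by $\wedge$ and $\forall$ from triples whose command is generated from $x$ by abstraction, application to arguments, $\fix$ and $-;N$.}
\smallskip\hrule
\caption{Proof Rules}\label{fig:rules}
\end{figure}

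An \emph{interface} over a set $\Delta$ of stack variables is a specification of the form
\begin{equation}\label{eq:interface}
\theta(x)\;\equiv\;\forall\bar\imath,\bar u.\;\forall\bar y.\;\;
\theta_1(y_1)\wedge\dots\wedge\theta_k(y_k)\;\Rightarrow\;\tri{P}{x\,\bar\imath\,\bar y}{Q},
\end{equation}
where $k\ge0$, and the assertions $P,Q$ and interfaces $\theta_1,\dots,\theta_k$ are over $\Delta,\bar\imath,\bar u$. The variables $\bar u$ are \emph{logical}: they are not passed to $x$.

\begin{defi}
The interface~\eqref{eq:interface} is an \emph{export interface} if $Q$ is sequential and $\theta_1,\dots,\theta_k$ are import interfaces. It is an \emph{import interface} if $\exists\bar u.P$ is sequential, no heap satisfies $P$ for two values of $\bar u$ when the other variables are fixed, and $\theta_1,\dots,\theta_k$ are export interfaces.
\end{defi}

Export interfaces describe functions provided by the module, and import interfaces describe callbacks. In an import interface, equivariance implies that the unique value of $\bar u$ mentions only names of the heap and of the other variables.

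\section{Semantics of the Programming Language}\label{sec:sem}

We use the denotational semantics of~\cite{BY08}, which follows~\cite{BL05}. Types denote FM-cpos. These are posets with a permutation action in which each element $d$ has a finite support $\nm(d)$, and each chain with a common finite support has a least upper bound. All chains below are of this kind. Heaps and values are discretely ordered, arrows denote spaces of finitely supported continuous functions, and
\[
  O=\{\normal,\err\}_\bot,\qquad \ff{\com}=\Heap\times(\Heap\to O)\to O.
\]
Sequencing and allocation are interpreted by
\begin{align*}
\ff{M;N}_{\rho,\eta}(h,k)&=\ff{M}_{\rho,\eta}(h,\;\lambda h'.\,\ff{N}_{\rho,\eta}(h',k)),\\
\ff{\letin{i{=}\new}{M}}_{\rho,\eta}(h,k)&=\ff{M}_{\rho[i\mapsto l],\eta}(h\bullet[l\mapsto0,0],k)
\quad\text{for any }l\notin\nm(h,\rho,\eta,k).
\end{align*}
Lookup, update and deallocation give $\err$ at an address outside the heap, and $\fix$ is the least fixed point. The remaining clauses are the evident ones.

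From now on we fix $\Delta$, an environment $\rho_0$ for $\Delta$, and a conjunction $\Theta$ of export interfaces over $\Delta$, one for each identifier in a list $\bar x$. We also fix a set $D\subseteq\nm(\rho_0)$ of cells that the client owns at the start. Let $g_{\key{in}}$ be the heap with domain $D$ and all fields $0$.

\begin{defi}
A \emph{module} $m=(\bar M,h)$ consists of terms over $\Delta$ of the types of $\bar x$, without free identifiers, and a heap $h$ whose domain is disjoint from $D$. A command $C$ over $\Delta$ and $\bar x$ is a \emph{verified client} if $\Theta\Rightarrow\tri{P}{C}{\key{true}}$ is provable for some $P$ with $g_{\key{in}}\in\ff{P}_{\rho_0}$. Put
\[
\eta_m=[\bar x\mapsto\ff{\bar M}_{\rho_0}],\qquad
\obs(C,m)=\ff{C}_{\rho_0,\eta_m}(g_{\key{in}}\bullet h,\;\lambda h'.\,\normal).
\]
Modules $m_0,m_1$ are \emph{indistinguishable} if $\obs(C,m_0)=\obs(C,m_1)\ne\err$ for all verified $C$.
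\end{defi}

We also need to execute terms. An \emph{extended heap} may hold the mark $\dagger$ in place of the contents of a cell, and $|h|$ is $h$ without these cells. A \emph{runtime term} may contain values as constants and may have free identifiers, but has no free stack variables. The machine acts on an extended heap and a \emph{stack} $K$, which is a list of runtime commands. It reduces the first command by
\[
(\lambda i.M)\,E\,\bar A\to M[\ff{E}/i]\,\bar A,\qquad
(\lambda x.M)\,N\,\bar A\to M[N/x]\,\bar A,\qquad
(\fix\,M)\,\bar A\to M\,(\fix\,M)\,\bar A,
\]
selects branches of conditionals, replaces $(M;N)::K$ by $M::N::K$, and performs heap operations. Allocation chooses a location that has not occurred before, and deallocation leaves $\dagger$ behind. An execution \emph{faults} if it accesses an address outside $|h|$. It \emph{returns} when the stack is empty, and it \emph{calls} $y$ when the stack is $y\,\bar v\,\bar N::K'$ for an identifier $y$. Otherwise it diverges.

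The machine is deterministic up to the choice of new locations. An execution that does not fault is also an execution on any larger heap that avoids its new locations.

The meaning $\ff{K}_\eta\in\ff{\com}$ of a stack is the sequential composition of its members. We define \emph{truncations} $\ff{K}^n_\eta$ as follows. Let $\ff{K}^0_\eta=\bot$. To compute $\ff{K}^{n+1}_\eta(h,k)$, execute $(K,h)$ with new locations outside $\nm(\eta,k)$. The result is $\bot$ on divergence and $\err$ on a fault. If the execution stops with heap $h'$, the result is $k(|h'|)$ for a return, and
\[
  \eta(y)\;\bar v\;\ff{\bar N}^n_\eta\;\bigl(|h'|,\;\lambda h''.\,\ff{K'}^n_\eta(h'',k)\bigr)
\]for a call. Here $\ff{N}^n_\eta=\lambda\bar v.\lambda\bar d.\,\ff{N\,\bar v\,\bar y}^n_{\eta[\bar y\mapsto\bar d]}$, with $\bar y$ fresh. By induction on $n$, the truncations are equivariant, and hence independent of the choice of new locations. By the same induction they increase with $n$ and are continuous, since one choice of new locations serves for a whole chain.

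\begin{lem}\label{lem:approx}
$\ff{M}_\eta=\bigsqcup_n\ff{M}^n_\eta$ for every runtime term $M$.
\end{lem}

In particular, $\obs(C,m)$ is $\normal$, $\err$ or $\bot$ according as the linked program returns, faults or diverges.

\begin{proof}
Machine steps preserve meaning, so $\ff{M}^n_\eta\sqsubseteq\ff{M}_\eta$ by induction on $n$. For the other direction we use the usual method for adequacy~\cite{Plo77}. Write $\ff{-}^\infty$ for the limit. By continuity it satisfies the defining equations with $\infty$ on both sides, and it is invariant under steps. Define $d\lhd_\eta M$ by induction on types:
\begin{itemize}
\item at $\com$: $d(h,\lambda h'.\ff{K}^\infty_{\eta'}(h',k))\sqsubseteq\ff{M::K}^\infty_{\eta'}(h,k)$ for all $\eta'\supseteq\eta$ and all $K,h,k$;
\item at $\val\to\tau$: $d\,v\lhd_\eta M\,v$ for all $v$;
\item at $\tau'\to\tau$: $d\,d'\lhd_{\eta'}M\,N$ whenever $\eta'\supseteq\eta$ and $d'\lhd_{\eta'}N$.
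\end{itemize}
These relations are monotone in $\eta$, contain $\bot$, and are closed under limits of chains on the left and head expansion on the right. Induction on $M$ now shows that $\bar d\lhd_\eta\bar N$ implies $\ff{M}_{[\bar y\mapsto\bar d]}\lhd_\eta M[\bar N/\bar y]$. For $\fix$, use the closure properties. For $M;N$, use the hypothesis for $N$, and then that for $M$ with the stack $N::K$. For allocation, choose one fresh location on both sides. The remaining cases follow from the definition and at most one machine step.

Next we show, by simultaneous induction on types, that (a) $d\lhd_\eta M$ implies $d\sqsubseteq\ff{M}^\infty_\eta$, and (b) $\eta(y)\lhd_\eta y$. For (a), apply $M$ to values and fresh identifiers, use (b) for these identifiers, and take $K$ empty. For (b), use (a) for the arguments, and then the equation for calls. By (b) and the previous paragraph, $\ff{M}_\eta\lhd_\eta M$. Now (a) finishes the proof.
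\end{proof}

\section{Relational Interpretation of Separation Logic}\label{sec:rel}

A \emph{state} is a tuple $a=(h_0,h_1,\beta,L)$. Here $h_0,h_1$ are extended heaps, $\beta$ is a finite partial bijection on $\Loc$, and $L\subseteq\{0,1\}$ is the set of \emph{live} sides. The state is \emph{two-sided} if $L=\{0,1\}$. The contents of cells on a side that is not live are never used, and we identify states that differ only in these contents. A name is \emph{matched} on side $0$ if it is in the domain of $\beta$, and on side $1$ if it is in the range. A \emph{secret} on side $j$ is an unmatched name in $\dom(h_j)$.

Two states are \emph{compatible} if their heaps are disjoint on each side, the union of their bijections is a partial bijection, and no secret of either state is matched, on the same side, by the other. In that case $a\bullet a'$ takes the unions of the heaps and bijections and the intersection of the live sets. The secrets of $a\bullet a'$ are those of $a$ and of $a'$. So a product of three states is defined exactly when they are pairwise compatible, and states form a partial commutative monoid.

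A \emph{relation} is a set of states, and $R*S$ is the set of defined products $a\bullet a'$ with $a\in R$ and $a'\in S$. A state also stands for its singleton. For a partial bijection $\beta$ and a set $p$ of heaps, put
\[
\pub\beta=(\emptyset,\emptyset,\beta,\{0,1\}),\qquad
\EQ(p)=\{(g,\gamma g,\gamma,\{0,1\})\mid g\in p,\;\nm(g)\subseteq\dom(\gamma)\}.
\]
The map $\EQ$ preserves unions and $*$. The relation $\EQ(p)*\pub\beta$ consists of the states of $\EQ(p)$ with $\gamma\supseteq\beta$, so it shrinks as $\beta$ grows.

Functions $k_0,k_1\colon\Heap\to O$ \emph{agree} at $a$ if $o_0=o_1\ne\err$, where
\[
o_j=\begin{cases}k_j(|h_j|)&\text{if } j\in L,\\ \bot&\text{otherwise.}\end{cases}
\]
We call $o_j$ the \emph{observation} of $k_j$ at $a$. For $c_0,c_1\in\ff{\com}$, the \emph{quadruple} $[R](c_0,c_1)[S]$ holds if, for every state $b$ and all continuations $k_0,k_1$ that agree throughout $S*b$, the functions $c_0(-,k_0)$ and $c_1(-,k_1)$ agree throughout $R*b$.

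A quadruple stays true when $R$ shrinks or $S$ grows. It also implies $[R*T](c_0,c_1)[S*T]$ for every $T$, because a state of $T$ can be absorbed into $b$. For fixed $R$ and $S$, the quadruple holds of $(\bot,\bot)$, and it is closed under limits of chains since $O$ is finite.

\begin{defi}
A \emph{world} $w$ is a family of relations $(w_\xi)_{\xi\in X}$ indexed by a countable poset with a least element, the \emph{root}. We identify isomorphic worlds, and regard a relation as a one-point world. The world $w/\xi$ is the restriction of $w$ to the indices at or above $\xi$. The world $w*w'$ is indexed by the product poset, with $(w*w')_{(\xi,\xi')}=w_\xi*w'_{\xi'}$. We write $w\sqsubseteq w''$ if $w''=(w/\xi)*w'$ for some $\xi$ and $w'$.
\end{defi}

Since $(w*w')/(\xi,\xi')=(w/\xi)*(w'/\xi')$, the relation $\sqsubseteq$ is a preorder. Figure~\ref{fig:sat} defines satisfaction, where we always require $\nm(\rho)\subseteq\dom(\beta)$. A specification is \emph{valid} if it is always satisfied.

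\begin{figure}[t]
\hrule\medskip
$(\rho,\eta_0,\eta_1,\beta,w)\models\varphi$ is defined as follows. Components that do not change are omitted.
\[
\begin{array}{l@{\qquad}l}
\tri{P}{M}{Q} & \text{for every index }\xi\text{ of }w,\\
&\quad[\EQ(\ff{P}_\rho)*\pub\beta*w_\xi]\;(\ff{M}_{\rho,\eta_0},\ff{M}_{\beta\rho,\eta_1})\;[\EQ(\ff{Q}_\rho)*\pub\beta*w_\xi]\\
\varphi\otimes P & w*\EQ(\ff{P}_\rho)\models\varphi\\
E=F & \ff{E}_\rho=\ff{F}_\rho\\
M=N & \ff{M}_{\rho,\eta_0}=\ff{N}_{\rho,\eta_0}\text{ and }\ff{M}_{\beta\rho,\eta_1}=\ff{N}_{\beta\rho,\eta_1}\\
\varphi\Rightarrow\psi & \text{for all }\beta'\supseteq\beta\text{ and }w'\sqsupseteq w,\text{ if }(\beta',w')\models\varphi\text{ then }(\beta',w')\models\psi\\
\forall i.\,\varphi & (\rho[i\mapsto v],\beta')\models\varphi\text{ for all }\beta'\supseteq\beta\text{ and all }v\text{ with }\nm(v)\subseteq\dom(\beta')\\
\exists i.\,\varphi & \rho[i\mapsto v]\models\varphi\text{ for some }v\text{ with }\nm(v)\subseteq\dom(\beta)\\
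\forall x.\,\varphi,\ \exists x.\,\varphi & (\eta_0[x\mapsto d_0],\eta_1[x\mapsto d_1])\models\varphi\text{ for all, respectively some, }d_0,d_1\\
\varphi\wedge\psi,\ \varphi\vee\psi & \text{both, respectively one, of }\varphi,\psi\text{ is satisfied}
\end{array}
\]
\hrule
\caption{Relational Interpretation}\label{fig:sat}
\end{figure}

\begin{thm}\label{thm:sound}
Satisfaction is monotone in $\beta$ and $w$, and every provable specification is valid.
\end{thm}
\begin{proof}
Monotonicity for triples follows from the frame property of quadruples, because $\pub\beta*\pub{\beta'}=\pub{\beta'}$ for $\beta\subseteq\beta'$. It extends to all specifications by induction. We thus have a Kripke model with growing domains, which validates intuitionistic logic with equality. The $\beta$-equations hold in the denotational semantics. For the other rules we follow the pattern of~\cite{BY08}.

First consider $\otimes$. The axiom $\varphi\Rightarrow\varphi\otimes A$ is an instance of monotonicity. The laws for triples and for nested extensions hold because $\EQ$ preserves $*$. For a one-point world $T$, the worlds above $w*T$ are exactly the worlds $w'*T$ with $w'\sqsupseteq w$. This gives distribution over $\Rightarrow$. The other distribution laws are immediate.

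Consequence and disjunction hold because $\EQ$ and $*$ preserve unions. In a conditional, both sides take the same branch, since $\ff{E}_{\beta\rho}=\beta\ff{E}_\rho$ and $\beta$ is injective. For sequencing, the premise for $N$ says that the continuations passed to $M$ agree on the intermediate relation. For fixed-point induction, the commands in $\psi$ are strict and continuous in $x$. So $\psi$ holds of $(\bot,\bot)$ and is closed under limits of chains.

For the remaining rules, write the initial state as $e\bullet a\bullet b$. Here $e=(g,\gamma g,\gamma,\{0,1\})$ with $\gamma\supseteq\beta$, the heap $g$ satisfies the precondition, and $a\in w_\xi$. Let $l$ be fresh for this state, the environments and the continuations. A premise may be used at any extension of $\gamma$, because this only shrinks its post-relation.
\begin{itemize}
\item \emph{Existential rule.} If the witness is a name outside $\dom(\gamma)$, then it does not occur in $g$ or $\rho$. By equivariance $l$ is then also a witness, and we add $(l,l)$ to $\gamma$. This changes neither the heaps nor compatibility. Now use the premise.
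\item \emph{Allocation.} Allocate $l$ on both sides, add the new cells and the pair $(l,l)$ to $e$, and use the premise with $i=l$.
\item \emph{Lookup.} The two sides read some $v$ and $\gamma v$. Use the premise at $\gamma$ with $i=v$.
\item \emph{Update and deallocation.} Make the corresponding changes to $g$ and $\gamma g$, and keep $\gamma$. The result is compatible with $a\bullet b$, and the product lies in the post-relation framed by $b$.\qedhere
\end{itemize}
\end{proof}

For a module $m=(\bar M,h)$, let $\hat h$ extend $h$ by $\dagger$ at all names of $\rho_0$ and $h$ that are outside $D\cup\dom(h)$. Let $\key{id}$ be the identity on $\nm(\rho_0)$.

\begin{defi}
A world $r$ \emph{relates} $m_0=(\bar M_0,h_0)$ and $m_1=(\bar M_1,h_1)$ if
\[
  (\rho_0,\eta_{m_0},\eta_{m_1},\key{id},r)\models\Theta,
\]
and the root relation of $r$ contains $(\hat h_0,\hat h_1,\key{id},\{0,1\})$ and has only two-sided states.
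\end{defi}

\begin{cor}[Abstraction Theorem]\label{cor:abs}
Modules that are related by a world are indistinguishable.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:sound}, the triple of a verified client is satisfied at $r$. Use its quadruple at the root, with the unit state as $b$. The constant continuation $\normal$ agrees with itself at all two-sided states, and the product of $(g_{\key{in}},g_{\key{in}},\key{id},\{0,1\})$ with $(\hat h_0,\hat h_1,\key{id},\{0,1\})$ lies in the pre-relation.
\end{proof}

\section{Plays with Ownership Transfer}\label{sec:plays}

A \emph{move} is a call $(f,\bar v,g)$ or a return $(g)$, where $g$ is the heap that changes owner. In a sequence $s=\mu_1\dots\mu_n$, the odd moves belong to the client and the even moves to the module. A call at position $p$ \emph{supplies} identifiers $f_{p,1},\dots,f_{p,k}$, which stand for its term arguments. We treat position $0$ as a call by the module that supplies $\bar x$ and is never answered. A return answers the latest unanswered call. We write $\tp(p)$ for the latest call that is unanswered after move $p$.

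Each identifier has an interface, and each call $p$ has an environment $\rho_p$. At position $0$ these are given by $\Theta$ and $\rho_0$. Suppose that $\mu_p=(f,\bar v,g)$, where $f$ was supplied at $q$ and has the interface~\eqref{eq:interface}. Then $f_{p,1},\dots,f_{p,k}$ have the interfaces $\theta_1,\dots,\theta_k$, and we put
\[
\rho_p=\rho_q[\bar\imath,\bar u\mapsto\bar v],\qquad P_p=\ff{P}_{\rho_p},\qquad Q_p=\ff{Q}_{\rho_p},
\]
\[
U(p)=V(\tp(p-1)),\qquad V(p)=\{p\}\cup U(q),
\]
starting from $U(0)=\emptyset$ and $V(0)=\{0\}$. The set $U(p)$ lists the calls whose identifiers are in the lexical scope of the caller, and $V(p)$ does the same for the callee.

We count the names of $\rho_0$ among $\nm(s)$. A name of $\mu$ is \emph{new} after $s$ if it is not in $\nm(s)$. The set $\own(s)$ of addresses owned by the client is $D$ for the empty sequence. A client move with heap $g$ adds its new names to this set and then removes $\dom(g)$. A module move with heap $g$ adds $\dom(g)$.

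\begin{defi}
A sequence of moves is a \emph{play} if each move $\mu_p$, with heap $g$ and preceded by $s$, satisfies the following conditions.
\begin{itemize}
\item[(P1)] If it calls an identifier supplied at $q$, then $q\in U(p)$ and $g\in P_p$.
\item[(P2)] If it is a return, then $\tp(p-1)\ne0$ and $g\in Q_{\tp(p-1)}$.
\item[(P3)] If $p$ is odd, each name in $\dom(g)$ is new or in $\own(s)$. If $p$ is even, none is in $\own(s)$.
\end{itemize}
A play of length $n$ is \emph{complete} if $\tp(n)=0$. An \emph{isomorphism} $\beta\colon s\cong s'$ is a bijection $\nm(s)\to\nm(s')$ that fixes $\nm(\rho_0)$ and maps $s$ to $s'$.
\end{defi}

By induction, $\tp(p)$ and the members of $V(p)$ have the parity of $p$. Also $0\in V(p)$ for every module call $p$, and $p'\in V(p)$ implies $V(p')\subseteq V(p)$.

A \emph{run} of a module $(\bar M,h)$ is a play together with the machine executions that produce its even moves. It has a current extended heap, initially $\hat h$. It also assigns a runtime term, called a \emph{closure}, to each identifier supplied by the module. The closures for $\bar x$ are $\bar M$ with $\rho_0$ substituted. A run on $s$ is extended in two ways.

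\emph{Client moves.} Let $s\mu$ be a play in which the new names of $\mu$ are outside the domain of the current heap. Add the heap of $\mu$ to the current heap. If $\mu$ is a call at position $p$ to an identifier with closure $N$, the current stack becomes $N\,\bar v\,f_{p,1}\dots f_{p,k}$, where $\bar v$ omits the values of logical variables. If $\mu$ is a return, the current stack becomes the one saved at the call that it answers.

\emph{Module moves.} Execute the machine on the current stack and heap, allocating names that do not occur in the run. If it returns, look for a subheap $g$ of the final heap, without marks, that satisfies the postcondition of the pending call. If it stops at $f\,\bar v\,\bar N::K'$, look instead for $g$ and values of the logical variables that satisfy the precondition of $f$. These are unique if they exist, by Lemma~\ref{lem:seq}(1). Append the resulting move and remove $g$ from the heap. For a call, record $\bar N$ as the closures and save $K'$.

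A run of odd length \emph{fails} if the machine faults, or if it stops and there is no such $g$. A module is \emph{safe} if none of its runs fails. The plays of its runs are its \emph{plays}.

The two clauses preserve the following invariants, where $h$ is the current heap. The invariants in turn ensure that the heap of a client move is disjoint from $h$, and that module moves satisfy (P1)--(P3).
\begin{itemize}
\item[(R1)] $\dom(h)\cap\nm(s)=\nm(s)\setminus\own(s)$, and every name of the run is in $\nm(s)\cup\dom(h)$.
\item[(R2)] After a client move $p$, the identifiers in the stack are supplied by $V(\tp(p))$. Those in the closures and saved stack of a module call $p$ are supplied by $U(p)$.
\end{itemize}

\begin{lem}\label{lem:det}
Consider two runs of one module and an isomorphism $\beta$ between their plays. Then some permutation extending $\beta$ maps the first run to the second. If their length is odd, then any two executions that continue them either both diverge or are matched by such a permutation.
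\end{lem}
\begin{proof}
We use induction on the length, starting with the identity permutation. The second claim follows from the first, because the machine is equivariant and allocated names do not occur in the runs. The new names of a client move do not occur in the runs either, by (R1), so the permutation can be changed to agree with $\beta$ on them. For a module move, take a permutation that matches the executions. By uniqueness it maps the first move to the second, as does $\beta$. The two maps agree on the old names and on the values passed. By Lemma~\ref{lem:seq}(2) they agree on all names of the move.
\end{proof}

\section{Verified Clients that Test for Plays}\label{sec:clients}

\begin{prop}\label{prop:test}
\leavevmode
\begin{enumerate}
\item If $m$ is not safe, then $\obs(C,m)=\err$ for some verified client $C$.
\item For every complete play $s$ there is a verified client $C$ such that, for all safe $m$, we have $\obs(C,m)=\normal$ if and only if $m$ has a play isomorphic to $s$.
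\end{enumerate}
\end{prop}

The client follows the play as a script. Its proof must cover every response that the interface allows, and may use only a fixed invariant. So the client checks at run time whatever the logic cannot tell it, and diverges when a check fails.

\begin{proof}
Let $s=\mu_1\dots\mu_n$ be the play of a failing run in case (1), and the given play in case (2). Thus $n$ is odd exactly in case (1). If the failing execution stops without faulting, we regard its attempted call or return as an extra position $n+1$.

\medskip\noindent\emph{The code.}
The client first allocates a clock cell $t$, and a table cell $t_l$ for each $l\in\nm(s)$. At each point of the code, some names $l$ are \emph{bound} to program variables $z_l$. Initially these are the names of $\rho_0$, bound to variables of $\Delta$. Let $\qq v$ be $z_v$ for a bound name $v$, a numeral for an integer $v$, and $t+t$ for $\mathit{default}$. The variables of $\Delta$, and all variables that hold data of the play, have an \emph{expected value}, namely the corresponding value in $s$.

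To \emph{match} $i$ against $v$ is to test $i=\qq v$, unless $v$ is an unbound name. In that case we test that $i$ is a location, by $i+0\ne i$, and that it differs from every $z_l$, and we then bind $v$ to $i$. A failed test leads to $\Omega$. In the following blocks, $B$ is placed at the end, in the scope of all the variables introduced.
\begin{itemize}
\item $\key{Send}_q[B]$, for odd $q$. For each new name of $\mu_q$, allocate a cell and match its address against that name. Write the contents of the heap of $\mu_q$ into the corresponding cells. Store $q$ in the clock, and store $z_l$ in $t_l$ for each bound $l$. If $q=n$, free the cells $z_l$ for $l\in\own(s)$.
\item $\key{Recv}_p[B]$, for even $p\le n$. Read the table, rebinding the names of $\mu_1\dots\mu_{p-1}$ to new variables. Match the older program variables in scope against their expected values, including the parameters if $\mu_p$ is a call. Then visit the cells of the heap of $\mu_p$ in an order given by Lemma~\ref{lem:seq}(2), reading and matching both fields of each.
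\end{itemize}

For the extra position, let $A$ be the sequential assertion that the module failed to establish, and let $h$ be its final heap. Build a heap $g'$ by adding cells of $|h|$ at forced locations for as long as $g'$ has a completion and the forced cell is present. No subheap of $|h|$ satisfies $A$. So in the end either $g'$ has no completion, or it forces some $l\notin\dom(|h|)$. The \emph{probe} acts like $\key{Recv}_{n+1}$ with the heap $g'$. It then looks up the address $0$ in the first case and $z_l$ in the second, and continues with $\Omega$.

For a set $Z$ of even positions, $\key{Disp}(Z)$ reads the clock. If it finds $p-1$ with $p\in Z$, it runs $\key{Recv}_p[B_p]$, or the probe when $p=n+1$. Otherwise it runs $\Omega$. The commands $B_p$, for even $p\le n$, are defined by downward recursion. If $p=n$ then $B_p=\key{skip}$. Otherwise put $q=p+1$ and
\[
B_p=\begin{cases}
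\key{Send}_q[\key{skip}] & \text{if $\mu_q$ is a return},\\
\key{Send}_q[\,f\;\qq{\bar v}\;F_{q,1}\dots F_{q,k};\;\key{Disp}(Z_q)\,] & \text{if $\mu_q$ calls $f$ with value arguments $\bar v$}.
\end{cases}
\]
Here $Z_q$ contains the position that answers $q$, if there is one. The term $F_{q,\alpha}$ is $\lambda\bar\imath.\lambda\bar y.\,\key{Disp}(Z_{q,\alpha})$, where $Z_{q,\alpha}$ is the set of positions that call $f_{q,\alpha}$. In the branch for position $p'$, the parameters $\bar y$ serve as the identifiers supplied at $p'$. The client $C$ is $B_0$, preceded by the initial allocations.

By induction, the identifiers in scope at $B_p$ are those supplied by $V(\tp(p))$. So $C$ is well scoped, by (P1).

\medskip\noindent\emph{The client is verified.}
Fixed-point induction proves every triple for $\Omega$. We also use a derived lookup rule. If $A$ entails $E\mapsto\blank*\key{true}$, then for fresh $i$,
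\[
\bigl(\forall i.\,\tri{A\wedge(E\mapsto i,\blank*\key{true})}{M}{Q}\bigr)\Rightarrow\tri{A}{\letin{i{=}E.0}{M}}{Q}.
\]
To derive it, take $P=(E\mapsto i,i')\wand A$ in the lookup rule, and eliminate $i'$ by the existential rule. Thus, in code that only reads and tests, we may accumulate the results as conjuncts, provided that each address read is known to be allocated.

Let $\Tab$ assert ownership of the clock and the table. Let $\Tab_q$ also say that they hold what $\key{Send}_q$ stores. Let $\Has_p$ say that the $z_l$ for $l\in\nm(\mu_1\dots\mu_p)$ are distinct locations, and that the heap consists of the cells $z_l$ for $l\in\own(\mu_1\dots\mu_p)$. As an exception, for odd $n$ the heap of $\Has_n$ is empty. The invariant of the client is
\[
  I\;\equiv\;\bigvee_{q\le n,\ q\text{ odd}}\exists\bar z.\;\Tab_q*\Has_q.
\]
At a given point of the proof, let $\Exp$ say that each program or logical variable with an expected value $v$ equals $\qq v$. Let $J$ be $I*(\Phi\wedge\emp)$, where $\Phi$ equates each logical variable in scope with a program expression that has the same expected value. Initially $\Phi$ is true. Note that $\Exp$ entails $\Phi$.

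We claim that the following is provable for each even $p\le n$. Assume $\theta(f)\otimes J$ for every identifier $f$ in scope at $B_p$, where $\theta$ is its interface with the instantiations made so far. Then
\begin{equation}\label{eq:body}
  \tri{(\Tab*\Has_p)\wedge\Exp}{B_p}{Q'},
\end{equation}
where $Q'$ is $\key{true}$ if $\tp(p)=0$, and otherwise is $Q*J$ for the postcondition $Q$ of the call $\tp(p)$. The proof is by downward induction on $p$. The case $p=n$ is immediate.

First consider $\key{Send}_q$. The cells that it writes or frees are owned, by (P3), and its tests establish that the new names are distinct. At its end we have $\Exp$, and $\Tab_q*\Has_q$ separately from a copy of the heap of $\mu_q$ under the injective renaming $l\mapsto z_l$. By (P1), (P2) and equivariance, this copy satisfies the required precondition or postcondition. The rest satisfies $J$. This settles the case of a return.

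For a call, distribute $\otimes J$ in the assumption for $f$, and instantiate $\bar\imath,\bar u$ by the expressions for the values in $\mu_q$. It remains to prove $\theta_\alpha(F_{q,\alpha})\otimes J$ for each argument, and a triple for $\key{Disp}(Z_q)$. After distribution and $\beta$-conversion, each of these goals is a triple for a dispatcher with precondition $A*J$. Here $A$ is sequential, once the logical variables of an incoming call are existentially quantified. We also gain the assumptions $\theta(y)\otimes J$ for the new parameters.

Consider the branch for a position $p'$. The clock and table can be read because of $I$, and the clock test selects the disjunct $p'-1$. After the older variables have been matched, these tests and $\Phi$ imply that the environment of $A$ is the expected one, renamed by $l\mapsto z_l$. Suppose that the cells matched so far lie in the part of the heap described by $A$. By equivariance, that part is a renamed completion of those cells, so it contains the next forced location. Hence every lookup is permitted.

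When all cells have been matched, that part is exactly the renamed heap of $\mu_{p'}$, by Lemma~\ref{lem:seq}(1). The new logical variables have their expected values, by uniqueness. So $(\Tab*\Has_{p'})\wedge\Exp$ holds. Add the equations for the new logical variables to $\Phi$, and frame them onto all assumptions by $\varphi\Rightarrow\varphi\otimes A'$. Apply the induction hypothesis to $B_{p'}$, and drop the equations from its postcondition.

The probe is treated in the same way. Its last lookup is permitted either because the address is forced, or because $g'$ has no completion, which makes the current assertion unsatisfiable. This proves~\eqref{eq:body}.

Finally, let $P$ describe $\rho_0$ and $g_{\key{in}}$ up to renaming. The initial allocations lead from $P$ to the precondition of $B_0$, and $\Theta\Rightarrow\Theta\otimes J$ provides the assumptions. So $C$ is verified.

\medskip\noindent\emph{The behaviour of the client.}
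Link $C$ with $m$ and execute it. Say that the execution is \emph{at stage $q$}, for odd $q$, if there is a run of $m$ on a renaming $\pi(\mu_1\dots\mu_q)$, with $\pi$ fixing $\nm(\rho_0)$, such that the following hold.
\begin{itemize}
\item The heap consists of the current heap of the run and a part described by $\Tab_q*\Has_q$ with $z_l=\pi l$, apart from marks. The addresses of the clock and table do not occur in the run.
\item The stack is the current stack of the run, followed by the dispatchers $\key{Disp}(Z_{q'})$ and the saved stacks of the unanswered calls, latest first.
\item Throughout, each $f_{q',\alpha}$ supplied by the client is replaced by $F_{q',\alpha}$, each identifier supplied by the module by its closure, and each client variable with expected value $v$ by $\pi v$.
\end{itemize}
Since allocation is fresh, the tests of $\key{Send}_q$ succeed, and its move is one that the run accepts. In particular, stage $1$ is reached if $n>0$. If $n=0$, the claim is trivial.

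From stage $q$, the linked program performs the steps of the module's machine, as long as that machine does not fault. If the machine diverges, so does the program. If it produces a move, control passes to the dispatcher for that call or return. This dispatcher has a branch for the clock value $q$ only if position $q+1$ is a call to the same identifier, or a return, respectively. In that branch the lookups stay within the transferred heap, by the argument above. The tests all succeed exactly when the move is $\mu_{q+1}$ under an extension of the renaming. If they do, the execution reaches stage $q+2$, or returns when $q+1=n$. Otherwise it diverges. Together with Lemma~\ref{lem:det}, this proves (2).

For (1), the same lemma shows that the execution reaches stage $n$, with a run that fails in the same way as the given one. The client has now freed all its cells except the clock and table, whose addresses the module does not have. So a fault of the module's machine is a fault of the program. If the machine stops instead, the tests of the probe succeed and its last lookup faults.
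\end{proof}

\section{The Converse of the Abstraction Theorem}\label{sec:converse}

\begin{thm}[Completeness]\label{thm:main}
Let $\Theta$ be a conjunction of export interfaces of arbitrary types. For all modules $m_0,m_1$, the following are equivalent.
\begin{enumerate}
\item The modules are indistinguishable by verified clients.
\item Both are safe, and they have the same complete plays up to isomorphism.
\item Some world relates them.
\end{enumerate}
\end{thm}

Proposition~\ref{prop:test} shows that (1) implies (2), and Corollary~\ref{cor:abs} shows that (3) implies (1). We now assume (2) and construct a world.

Call a play \emph{doomed} for $m_j$ if it is not isomorphic to a prefix of a complete play of $m_j$. Extensions of a doomed play are doomed.

\begin{defi}
A \emph{record} $H$ consists of an isomorphism of plays $\beta_H\colon s_0\cong s_1$, a nonempty set $L\subseteq\{0,1\}$ of live sides, and a run of $m_j$ on $s_j$ for each $j\in L$. If $L=\{j\}$, we require that $s_j$ is doomed for $m_j$. The state of $H$ is $\st(H)=(h_0,h_1,\beta_H,L)$. Here $h_j$ is the current heap of the run if $j\in L$, and otherwise has domain $\nm(s_j)\setminus\own(s_j)$.
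\end{defi}

We write $|H|$ for the length of the plays, and take $\rho_p$, $P_p$ and $Q_p$ from $s_0$. A record $H'$ \emph{extends} $H$ if its plays and isomorphism extend those of $H$, and each of its live sides is live in $H$ and continues the run of $H$.

Let $X$ consist of the empty record and the records that end with a call by the module. For $\xi,\xi'\in X$ define
\begin{align*}
\xi\le\xi' &\iff \xi'\text{ extends }\xi\text{ and }|\xi|\in V(|\xi'|),\\
r_\xi &\;=\;\{\st(G)\mid G\text{ extends }\xi\text{ and }\tp(|G|)=|\xi|\}.
\end{align*}
Thus $r_\xi$ holds the states in which the client can find itself while it serves the last call of $\xi$. And $\xi\le\xi'$ says that the closures supplied at $\xi$ are in the client's scope at $\xi'$. By the properties of $V$, the set $X$ is a countable poset whose root is the empty record. So $r$ is a world.

The next two lemmas connect moves with products of states.

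\begin{lem}\label{lem:client}
Let $G$ be a record of even length, and let $e=(g,\gamma g,\gamma,\{0,1\})$ be compatible with $\st(G)$. Let $\mu$ be a move with heap $g$ and $\nm(\mu)\subseteq\dom(\gamma)$, such that $s_0\mu$ satisfies (P1) and (P2). Then appending $\mu$ and $\gamma\mu$ gives a record $G'$ with the same live sides, such that
\[
\beta_{G'}\subseteq\gamma\cup\beta_G\qquad\text{and}\qquad
\st(G)\bullet e=\st(G')\bullet\pub{\gamma\cup\beta_G}.
\]
\end{lem}
\begin{proof}
A new name of $\mu$ is matched by $\gamma$ but not by $\beta_G$. It is not in $\dom(h_0)$, since it would then be a secret of $\st(G)$. An old name in $\dom(g)$ is not in $\dom(h_0)$, so it is in $\own(s_0)$. This uses (R1) if side $0$ is live, and the definition of $\st$ otherwise. Hence (P3) holds, and the run on side $0$, if there is one, accepts $\mu$.

The restriction of $\gamma\cup\beta_G$ to $\nm(s_0\mu)$ is an isomorphism onto $s_1(\gamma\mu)$, and the same argument applies on side $1$. The heaps grow by $g$ and $\gamma g$, and the secrets are unchanged. This gives the equation.
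\end{proof}

Now let $H$ be a record of odd length, and let $b$ be compatible with $\st(H)$. On each live side, fix an execution of the machine whose new locations are fresh for $H$ and $b$. By safety, it diverges or produces a move. A \emph{successor} is a record $H'$ that extends $H$ by one move, uses the fixed executions on its live sides, and uses new names fresh for $H$ and $b$ on a side that is not live. Let $e(H')$ be the two-sided state that consists of the heaps of its last moves and $\beta_{H'}$.

\begin{lem}\label{lem:module}
\leavevmode
\begin{enumerate}
\item For every successor $H'$, the product $e(H')\bullet\st(H')\bullet b$ is defined.
\item If side $j$ produces a move, then $j$ is live in some successor.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first two factors have disjoint heaps and the same bijection. On each side, every address in their heaps is fresh or lies in the heap of $\st(H)$, so it is not in the heap of $b$. Consider a name that is a secret of $\st(H')$, or is matched by $\beta_{H'}$ but not by $\beta_H$. By (R1), it is fresh or a secret of $\st(H)$. So it is not matched by $b$, and it is not a secret of $b$. This gives compatibility.

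(2) By symmetry let $j=0$, and call the move $\mu$. If $s_0\mu$ is doomed for $m_0$, take $\{0\}$ as the live set and extend $\beta_H$ by fresh partners for the new names. Otherwise $s_0$ is not doomed, so $H$ is two-sided. Since the modules have the same complete plays, $m_1$ has a run on $\gamma(s_0\mu)$ for some isomorphism $\gamma$. Apply Lemma~\ref{lem:det} to its prefix on $\gamma s_0$, the run of $H$ on side $1$, and the isomorphism $\beta_H\gamma^{-1}$. It follows that the fixed execution on side $1$ produces the move $\pi\gamma\mu$, where $\pi\gamma$ extends $\beta_H$. This gives a two-sided successor.
\end{proof}

Let $Z$ be a set of client calls of a record $H$. We say that $(\eta_0,\eta_1,\beta,w)$ \emph{respects} $Z$ in $H$, with witnesses $\xi_q\in X$ for $q\in Z$, if $\beta\supseteq\beta_H$ and the following hold for every $q\in Z$:
\begin{itemize}
\item $H$ extends $\xi_q$, and $|\xi_q|=\tp(q-1)$;
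\item $(\rho_q,\eta_0,\eta_1,\beta,(r/\xi_q)*w)\models\theta(f)$ for each identifier $f$ supplied at $q$, with interface $\theta$.
\end{itemize}
So each callback is related at the index where the client supplied it. By monotonicity, the property persists, with the same witnesses, when $H$, $\beta$ and $w$ are extended and $\beta\supseteq\beta_H$ is maintained.

\begin{prop}\label{prop:key}
The following hold for every $n$.
\begin{itemize}
\item[$(A_n)$] Let $H$ have odd length and let $q=\tp(|H|)$. Suppose that $(\eta_0,\eta_1,\beta,w)$ respects $V(q)$ in $H$, and let $S$ be the root relation of $w$. Suppose that $c_j=\ff{K_j}^n_{\eta_j}$ on each live side, where $K_j$ is the current stack. Then
\[
[\st(H)*\pub\beta*S]\;(c_0,c_1)\;[\EQ(Q_q)*\pub\beta*r_{\xi_q}*S].
\]
\item[$(B_n)$] Let $\xi\in X$ and $p=|\xi|$, and suppose that $(\eta_0,\eta_1,\beta,w)$ respects $U(p)$ in $\xi$. Let $f$ be supplied at $p$, with interface $\theta$. Suppose that $d_j=\ff{N_j}^n_{\eta_j}$ on each live side, where $N_j$ is the closure for $f$. Then
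\[
(\rho_p,[f\mapsto d_0],[f\mapsto d_1],\beta,(r/\xi)*w)\models\theta(f).
\]
\end{itemize}
\end{prop}

On a side that is not live, $c_j$ and $d_j$ are arbitrary. By (R2), the environments cover all the identifiers that are needed.

\begin{proof}
The statement $(A_0)$ holds because both observations are $\bot$.

\medskip\noindent\emph{$(A_n)$ implies $(B_n)$.}
Unfold the interpretation of~\eqref{eq:interface}. We are given values $\bar v$, pairs of arguments that satisfy their interfaces at some $\beta'\supseteq\beta$ and some world above $(r/\xi)*w$, and an index of that world. The restriction of the world to this index has the form $(r/\xi')*w'$, with $\xi'\ge\xi$ and $w'\sqsupseteq w$. The arguments satisfy their interfaces there, by monotonicity. We must prove the quadruple for its root relation $r_{\xi'}*S'$, where $S'$ is the root relation of $w'$.

A state of the pre-relation has the form $e\bullet\st(G)\bullet a$. Here $e=(g,\gamma g,\gamma,\{0,1\})$ with $\gamma\supseteq\beta'$, the heap $g$ satisfies the precondition, $G$ extends $\xi'$ with $\tp(|G|)=|\xi'|$, and $a\in S'$. Since $\xi\le\xi'$, we have $p\in V(|\xi'|)$. So the call $(f,\bar v,g)$ at position $q=|G|+1$ satisfies (P1), and Lemma~\ref{lem:client} gives a record $G'$.

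On each live side of $G'$, the stack is $N_j$ applied to the value arguments and to the identifiers supplied at $q$. Bind these identifiers to the given arguments, obtaining $\eta'_0,\eta'_1$. Since $V(q)=\{q\}\cup U(p)$, the tuple $(\eta'_0,\eta'_1,\gamma\cup\beta_G,w')$ respects $V(q)$ in $G'$, with $\xi_q=\xi'$. Now apply $(A_n)$. Its pre-relation contains our state, by Lemma~\ref{lem:client}. Its commands are the required ones, by the definition of $\ff{N_j}^n$. Its post-relation is contained in the required one, since $\gamma\cup\beta_G\supseteq\beta'$.

\medskip\noindent\emph{$(A_n)$ and $(B_n)$ imply $(A_{n+1})$.}
Take $a\in S$ and a state $b$ such that $b'=\pub\beta\bullet a\bullet b$ is compatible with $\st(H)$. Let $k_0,k_1$ agree throughout
\begin{equation}\label{eq:post}
\EQ(Q_q)*\pub\beta*r_{\xi_q}*S*b.
\end{equation}
Let $o_j$ be the observation of $c_j(-,k_j)$ at $\st(H)\bullet b'$. We must show that $o_0=o_1\ne\err$.

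Fix executions as for Lemma~\ref{lem:module}, with new locations fresh for $H$, $b'$, the environments and the continuations. They do not fault, so they are also executions on the heaps of $\st(H)\bullet b'$. Hence they compute the $o_j$, as in the definition of truncations. For a successor $H'$, put $a'=e(H')\bullet\st(H')\bullet b'$. Let $o'_j$ be $o_j$ if $j$ is live in $H'$, and $\bot$ otherwise. We claim that
\begin{equation}\label{eq:succ}
o'_0=o'_1\ne\err\qquad\text{for every successor }H'.
\end{equation}

Suppose first that $H'$ ends with a return. Then $o'_j$ is the observation of $k_j$ at $a'$. We have $e(H')\in\EQ(Q_q)$. Also $\st(H')\in r_{\xi_q}$, because $H'$ extends $\xi_q$ and $\tp(|H'|)=\tp(q-1)=|\xi_q|$. So $a'$ lies in~\eqref{eq:post}, and \eqref{eq:succ} follows.

Suppose next that $H'$ ends, at position $p$, with a call to an identifier $f$ supplied at $q'\in V(q)$. Then $H'\in X$. Moreover $\xi_{q'}\le H'$, because
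\[
|\xi_{q'}|=\tp(q'-1)\in U(q')\subseteq V(p).
\]
Put $\beta'=\beta\cup\beta_{H'}$, which is a partial bijection since $a'$ is defined. By monotonicity, $\eta_0(f)$ and $\eta_1(f)$ satisfy the interface of $f$ at $\beta'$ and $(r/H')*w$.

On each live side of $H'$, let $\bar d_j$ be the $n$-th truncations of the closures recorded at $p$, and let $k'_j=\ff{K'_j}^n_{\eta_j}(-,k_j)$, where $K'_j$ is the saved stack. On a side that is not live, take $\bot$ for both. Since $U(p)=V(q)$, statement $(B_n)$ shows that $\bar d_0,\bar d_1$ satisfy the argument interfaces of $f$ at $\beta'$ and $(r/H')*w$. The interface of $f$, instantiated with the values of the move, therefore gives
\begin{equation}\label{eq:call}
[\EQ(P_p)*\pub{\beta'}*r_{H'}*S]\;\bigl(\eta_0(f)\,\bar v\,\bar d_0,\;\eta_1(f)\,(\beta'\bar v)\,\bar d_1\bigr)\;[\EQ(Q_p)*\pub{\beta'}*r_{H'}*S].
\end{equation}
The state $a'$ lies in the pre-relation of~\eqref{eq:call} framed by $b$. The observations of these two commands at $a'$, with continuations $k'_0,k'_1$, are $o'_0,o'_1$. So it remains to show that $k'_0,k'_1$ agree on the post-relation framed by $b$.

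A state of that relation has the form $e\bullet\st(G)\bullet a''\bullet b$. Here $e\in\EQ(Q_p)$ has a bijection $\gamma\supseteq\beta'$, the record $G$ extends $H'$ with $\tp(|G|)=p$, and $a''\in S$. By Lemma~\ref{lem:client}, the return with the heap of $e$ extends $G$ to a record $G'$. In $G'$ the latest unanswered call is again $q$, and the stacks on its live sides are the $K'_j$. The tuple $(\eta_0,\eta_1,\gamma\cup\beta_G,w)$ respects $V(q)$ in $G'$, with the old witnesses. Apply $(A_n)$ to $G'$. Its post-relation framed by $b$ is contained in~\eqref{eq:post}, so $k'_0,k'_1$ agree at our state. This proves~\eqref{eq:succ}.

If some successor has all the live sides of $H$, then \eqref{eq:succ} is the desired conclusion. Otherwise, Lemma~\ref{lem:module}(2) shows that a side $j$ that produces a move is the only live side of some successor. Then \eqref{eq:succ} gives $o_j=\bot$. A side that diverges or is not live also has $o_j=\bot$. Hence $o_0=o_1=\bot$.
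\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that $r$ relates the modules. Apply $(B_n)$ at the root, with $\beta=\key{id}$ and the unit world as $w$. Its hypothesis holds because $U(0)=\emptyset$. So the $n$-th truncations of the modules satisfy $\Theta$ at $r$, for every $n$. In an interface $\theta(x)$, the identifier $x$ occurs only in the concluding triple. Hence satisfaction is closed under limits of chains in $x$, and by Lemma~\ref{lem:approx} the modules themselves satisfy $\Theta$ at $r$.

The root relation contains the initial state, which is the state of the empty record. All its states come from records whose plays are complete. A complete play of $m_j$ is not doomed for $m_j$, so these records are two-sided.
\end{proof}

\begin{cor}
If worlds relate $m_0$ to $m_1$ and $m_1$ to $m_2$, then a world relates $m_0$ to $m_2$. If no operation takes a term argument, then indistinguishable modules are related by a single relation.
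\end{cor}
\begin{proof}
Indistinguishability is transitive. Without term arguments the module makes no calls, so $X$ has one element.
\end{proof}

The equivalence also holds for clients that keep their side of the contract, whether or not the logic can prove that they do.

\begin{cor}
Suppose that the interfaces in $\Theta$ are also import interfaces, that $Q$ is sequential, and that $g_{\key{in}}\in\ff{P}_{\rho_0}$. Regard $\lambda\bar x.\,C$, with the empty heap, as a module for the interface $\forall\bar x.\,\Theta\Rightarrow\tri{P}{y\,\bar x}{Q}$, taking $\nm(\rho_0)$ in place of $D$. If this module is safe and $m_0,m_1$ are indistinguishable, then $\obs(C,m_0)=\obs(C,m_1)\ne\err$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} gives a world $r$ that relates $m_0,m_1$, and a world $r'$ that relates $\lambda\bar x.\,C$ to itself, with initial state $\pub{\key{id}}$. By monotonicity both interfaces are satisfied at $r*r'$, and hence so is $\tri{P}{C}{Q}$. Now argue as in Corollary~\ref{cor:abs}.
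\end{proof}

\section{Examples}\label{sec:examples}

The world of Section~\ref{sec:converse} is built from runs, but in examples much smaller worlds suffice. Consider Figure~\ref{fig:depth}. We write $c$ also for the value of this variable, put $h^{n}=[c\mapsto n,0]$, and take $D=\emptyset$. The module $\key{depth}$ starts with $h^0$, and $\key{plain}$ starts with the empty heap. Use the natural numbers as indices, with
\[
r_n=\bigl\{(h^n,\;[c\mapsto\dagger],\;\key{id},\;\{0,1\})\bigr\}.
\]
Suppose that the operations are invoked at index $n$, with related callbacks. The increment leads to $r_{n+1}$. The callbacks preserve $r_{n+1}$, since $n+1\ge n$. So the test succeeds, and the final assignment restores $r_n$. Thus $r$ relates the two modules.

In the original model~\cite{BY08}, a world is one finitely supported relation $r\subseteq\Heap\times\Heap$. Commands $c_0,c_1$ satisfy $\tri{\emp}{-}{\emp}$ at $r$ if, for every such $r'$, they turn continuations that agree on $r*r'$ into functions that agree on $r*r'$.

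\begin{prop}
In the model of~\cite{BY08}, there are no element $d$ and relation $r$ such that $h^0$ is in the left projection of $r$ and $(\ff{\key{depth}},d)$ satisfies $\Theta$ at $r$.
\end{prop}
\begin{proof}
Suppose otherwise, and let $W$ be the left projection of $r$. The constant continuation $\bot$ agrees with itself everywhere. So $\ff{\key{depth}}\,f\,(h,\bot)\ne\err$ whenever $h\in W$ and $(f,\bot)$ satisfies the callback triple at $r$. Taking $f=\bot$ shows that the empty heap is not in $W$.

Next, $h^n\in W$ for all $n$. Indeed, suppose that $h^n\in W$ but $h^{n+1}\notin W$. Let $f(h,k)$ be $\err$ if $h=h^{n+1}$, and $\bot$ otherwise. No subheap of $h^{n+1}$ is in $W$, so $(f,\bot)$ satisfies the triple. But $\ff{\key{depth}}\,f$ gives $\err$ on $h^n$.

Let $Y$ be a finite support of $r$ that contains $c$. Let $\mathcal A_n$ be the set of all $\dom(h)\cap Y$ with $(h^n,h)\in r$. There are finitely many possibilities, so $\mathcal A_n=\mathcal A_{n'}$ for some $n<n'$. Define the continuous function
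\[
f(h,k)=\begin{cases}\err&\text{if }h=h^{n'}\text{ and }k(h^n)=\err,\\ \bot&\text{otherwise.}\end{cases}
\]
We check that $(f,\bot)$ satisfies the triple. A pair in $r*r'$ with left component $h^{n'}$ splits into $(h^{n'},h)\in r$ and $(\emptyset,g)\in r'$. Choose $(h^n,h')\in r$ with $\dom(h')\cap Y=\dom(h)\cap Y$. After a permutation that fixes $Y$, the heap $h'$ is disjoint from $g$. Then $(h^n,h'\bullet g)\in r*r'$. So a left continuation that agrees with a right one on $r*r'$ is not $\err$ at $h^n$, and $f$ yields $\bot$, as required. However, $\ff{\key{depth}}\,f$ gives $\err$ on $h^{n'-1}$, because the continuation of the callback faults on $h^n$.
\end{proof}

Our second example shows the use of secrets. It is an allocator with interface
\[
\tri{i\mapsto\blank}{x}{\exists i'.\;i\mapsto i',\blank*i'\mapsto0,0},
\]
where $i$ is a global cell of the client. One implementation allocates a cell on demand. The other keeps a spare cell at an address $l$ stored in $c$, hands that cell out, and allocates the next spare. They are related by the one-point world that consists of the states
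\[
([c\mapsto l,0]\bullet[l\mapsto0,0],\;[c\mapsto\dagger],\;\key{id},\;\{0,1\})\qquad(l\notin\nm(\rho_0)).
\]
Since $l$ is a secret, no compatible state matches it. It can therefore be matched, at the moment it is handed out, with the address that the other side has just allocated.

The third example shows the use of live sides. The terms $\lambda y.\,(y;\Omega)$ and $\lambda y.\,\Omega$, with the interface of Figure~\ref{fig:depth} and $\Delta$ empty, have different plays but the same complete plays. Take indices $0<1$, with the unit state at $0$ and $(\emptyset,\emptyset,\emptyset,\{0\})$ at $1$. The triple for the callback at index $1$ says that the left callback yields $\bot$ when its continuation does. So both operations yield $\bot$, and the world relates them.

Finally, Theorem~\ref{thm:main} fails if the condition on interfaces is dropped. Let $\Delta$ be empty and let $\Theta$ be $\tri{\emp}{x}{\exists i.\,i\mapsto\blank}$. The term $\letin{i{=}\new}{\key{skip}}$ provably satisfies $\Theta$, so no verified client faults with it. Replacing it by $\key{skip}$ only removes unreachable cells from executions. Hence the two are indistinguishable. But no world relates them. The continuation that is $\err$ on the empty heap and $\bot$ elsewhere agrees with itself on every post-relation for $\Theta$, and $\key{skip}$ passes it the empty heap.

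\section{Conclusion and Future Work}\label{sec:conclusion}

For the higher-order language of Birkedal and Yang, the abstraction that separation logic provides at an export interface is exactly relational parametricity. Two modules are related by a world, or else there is a client, with a proof in the logic, that separates them or exposes a fault.

The theorem shows that a world exists. It gives neither a syntax for worlds nor a way to find a simple one. A natural next step is a proof system in which the index of a world is a logical variable. Theorem~\ref{thm:main} suggests that such a system would need no further kind of invariant.

We have not treated interfaces with abstract predicates, or assertions by which a module hands over cells that the client cannot find. The last example shows that the latter would need a reading of assertions other than $\EQ$. Our order on indices also reflects the fact that functions cannot be stored in the heap. Higher-order store and concurrency change what a module can assume about a callback, and we leave these cases open.

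\end{document}
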